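# Field Space Entanglement Entropy, Self-Interactions and Lifshitz Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two free scalar fields with kinetic mixing on a closed manifold are known to have the same field space entanglement entropy as their Lifshitz dual. We determine, without perturbation theory, how much of this agreement survives polynomial self-interactions. For super-renormalizable interactions, at every coupling, both entropies keep the free volume term. On a circle the remainders converge to finite constants, which in general differ. On a surface the Lifshitz entropy acquires a logarithmic term whose coefficient we find exactly. In three space dimensions a weak quartic interaction already makes the volume terms differ.

## 1 Introduction

Entanglement entropy measures the correlations between two factors of a Hilbert space. In field theory the factors are usually regions of space, but they can also be species of fields. The resulting field space entanglement entropy grows with the volume, and it has been computed exactly for Gaussian models [1, 2, 3].

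Stochastic quantization [4, 5] assigns to a Euclidean action $I$ on a manifold $M$ a dual Lifshitz model with ground state $e^{-I/2}$. The same $I$ is also the potential energy of a relativistic field theory on $\mathbb R\times M$. Huffel and Kelnhofer [6] asked to what extent the two ground states have the same field space entanglement entropy. For two free massless fields with kinetic mixing, with the zero modes gauge fixed, they found that every mode contributes the same amount $s$ in both models. They proposed the self-interacting case as a next step.

Interactions couple the modes, so that calculation no longer applies. Field space entanglement has been studied at lowest order in perturbation theory [7], and there are variational [8] and perturbative [9] treatments of other bipartitions of interacting fields. Recently Gao and Adesso [10] proved that Gaussian states minimize entanglement at fixed covariance, and Beigi and Mehrabi [11] proved the sharp multimode logarithmic Sobolev inequality for bosons. These are statements about general states of finitely many modes. We know of no previous non-perturbative determination of the field space entropy of a self-interacting scalar theory as its cutoff is removed.

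We carry this out here. With $N$ modes per field and a quartic interaction of strength $g$, the results are as follows.

| $\dim M$ | scalar field model | Lifshitz dual |
|---|---|---|
| 1 | $Ns+\delta_1+o(1)$ | $Ns+\delta_2+o(1)$ |
| 2 | $Ns+O(N^{2/3}\log N)$ | $Ns+\text{const}\cdot\log N+\delta+o(1)$ |
| 3 | $N\,[s+a_3g+O(g^{5/4})+o(1)]$ | $Ns+O(N^{2/3})$ |

The entries with finite constants refer to Wick ordered interactions. The lower left entry refers to a convex bare interaction at small $g$, and $a_3$ is explicit. All other entries hold for every $g>0$.

Sections 2 and 3 derive exact moment identities for the two ground states. Section 4 combines them with the first law of entanglement [12] and an error bound independent of the number of modes.

## 2 Regularized ground state of the interacting dual Lifshitz model

Let $M$ be a closed connected Riemannian manifold of dimension $n$ and volume $V_M$. Let $\chi_\alpha$ be real orthonormal eigenfunctions of its Laplacian $\triangle^M\ge0$. As in [6], we replace $\triangle^M$ by
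$$D^M=\triangle^M+\frac{\mu}{V_M}\Pi,\qquad \mu>0,$$
where $\Pi$ projects onto the constants. The eigenvalues of $D^M$ are written $\nu_\alpha=\omega_\alpha^2>0$.

We keep the $N$ modes whose Laplace eigenvalue is at most $\Lambda^2$. By the local Weyl law [13], uniformly in $x$,
$$\sum_\alpha\chi_\alpha(x)^2=v_n\Lambda^n+O(\Lambda^{n-1}),\qquad v_n=\frac{(4\pi)^{-n/2}}{\Gamma(n/2+1)}. \tag{1}$$
In particular $N\sim v_nV_M\Lambda^n$.

Fix the mixing parameter $0<|\lambda|<2$ and put
$$u_\pm=\sqrt{1\pm\lambda/2}\;\frac{\phi_1\pm\phi_2}{\sqrt2},\qquad\text{so that}\qquad u_+^2+u_-^2=\phi_1^2+\phi_2^2+\lambda\phi_1\phi_2 .$$
The mode coefficients of $u=(u_+,u_-)$ are labelled by $j=(\alpha,\pm)$, and $\partial_j=\partial/\partial u_j$. The action is
$$I=\frac12\sum_j\nu_ju_j^2+U,\qquad U=g\int_MP_\Lambda(x,u(x))\,dx,\qquad g>0. \tag{2}$$
Setting $U=0$ gives the model of [6].

We label the scalar field model by its dynamical exponent $z=1$ and the Lifshitz dual by $z=2$. For $U=0$ their ground states are
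$$\Omega\propto\exp\Big(-\frac12\sum_jw_ju_j^2\Big),\qquad w_j=\frac{\omega_j^z}{z}.$$
The state $\Omega$ is annihilated by the operators $A_j=(w_ju_j+\partial_j)/\sqrt{2w_j}$. We set $\mathcal N=\sum_jA_j^\dagger A_j$ and
$$G_\Lambda(x,y)=\sum_\alpha\frac{\chi_\alpha(x)\chi_\alpha(y)}{2w_\alpha},\qquad K_\Lambda(x)=\sum_\alpha\frac{\chi_\alpha(x)^2}{\nu_\alpha},\qquad \tau=1+\max_xG_\Lambda(x,x).$$
By (1), $\tau$ is of order $1$, $\log\Lambda$ or $\Lambda^{n-z}$ for $n<z$, $n=z$ or $n>z$ respectively.

We call the interaction *admissible of degree $2p$* if $P_\Lambda$ is a polynomial in $u$ with the following properties.

- Its leading part is a fixed homogeneous polynomial of degree $2p$, positive for $u\neq0$.
- Its coefficients of degree $1\le k<2p$ are bounded by $B\tau^{p-k/2}$, with $B$ fixed.

This includes bare polynomials, Wick ordered polynomials, and the logarithmic mass counterterm of $\phi^4_3$. A bare polynomial gives the same action in both models. Otherwise each model carries its own counterterms. Constants $C$ never depend on $\Lambda$, and up to the end of Section 4.3 they do not depend on $g$ for given $B$.

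A potential breaks the shift symmetry, so $\mu$ now acts as an infrared mass. To retain the gauge interpretation of [6], one may omit the constant mode from $u(x)$ in $U$. That mode then factorizes and contributes $s$ for every $\mu$. All arguments below hold with it omitted from $G_\Lambda$ and $K_\Lambda$.

We need one elementary bound. Let
$$\mathcal L=\sum_j\Big(u_j\partial_j-\frac{\partial_j^2}{2w_j}\Big),\qquad \Box=\frac{\partial^2}{\partial u_+^2}-\frac{\partial^2}{\partial u_-^2}.$$
Admissibility and Young's inequality give, for some $\varepsilon_0>0$,
$$\mathcal LU=g\int_M\big[u\cdot\nabla_uP_\Lambda-G_\Lambda(x,x)\nabla_u^2P_\Lambda\big]\ \ge\ g\int_M\big[\varepsilon_0|u|^{2p}-C\tau^p\big].$$
Hence a state with $\langle\mathcal LU\rangle\le0$ has $\int\langle|u|^{2p}\rangle\le C\tau^p$. Since $|\Box P_\Lambda|\le C(\tau+|u|^2)^{p-1}$, such a state satisfies
$$-\langle\mathcal LU\rangle\le Cg\tau^p,\qquad \int_M\langle|\Box P_\Lambda|\rangle\le C\tau^{p-1}. \tag{3}$$

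The Lifshitz ground state is the normalized function $\Psi\propto e^{-I/2}\propto e^{-U/2}\Omega$. Differentiation gives
$$A_j\Psi=-\frac{\partial_jU}{2\omega_j}\Psi,\qquad A_j^2\Psi=\frac1{\nu_j}\Big[\frac14(\partial_jU)^2-\frac12\partial_j^2U\Big]\Psi .$$
Therefore
$$q_j:=\frac{\langle(\partial_jU)^2\rangle}{4\nu_j}=\langle A_j^\dagger A_j\rangle,\qquad \langle A_j^2\rangle=q_j-\frac{\langle\partial_j^2U\rangle}{2\nu_j}. \tag{4}$$
Integration by parts yields $\langle\partial_jU\,(\nu_ju_j+\partial_jU)\rangle=\langle\partial_j^2U\rangle$, and thus
$$\sum_jq_j=-\frac14\langle\mathcal LU\rangle . \tag{5}$$
The left side is nonnegative, so (3) applies.

## 3 Regularized ground state of the interacting scalar field model

The kinetic energy of [6] equals $\frac12\sum_j\dot u_j^2$, so the Hamiltonian is $H=-\frac12\sum_j\partial_j^2+I$. Its potential is a confining polynomial. There is consequently a unique positive normalized ground state $\Psi$, and it is a Schwartz function.

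Although $\Psi$ is not explicit, it obeys identities like (4) and (5). They follow from the pull-through formula of constructive field theory [14]. Put $H'=H-\inf\operatorname{spec}H\ge0$. From $[A_j,H]=\omega_jA_j+\partial_jU/\sqrt{2\omega_j}$ we obtain
$$(H'+\omega_j)A_j\Psi=-\frac{\partial_jU}{\sqrt{2\omega_j}}\Psi,\qquad (H'+2\omega_j)A_j^2\Psi=-\sqrt{\frac2{\omega_j}}\,\partial_jU\,A_j\Psi-\frac{\partial_j^2U}{2\omega_j}\Psi . \tag{6}$$
Define
$$q_j:=\frac1{\omega_j}\langle A_j\Psi,(H'+\omega_j)A_j\Psi\rangle=-\frac{\langle\partial_jU\,\Psi,A_j\Psi\rangle}{\omega_j\sqrt{2\omega_j}} .$$
Since $H'\ge0$, the first equation in (6) gives
$$\langle A_j^\dagger A_j\rangle\le q_j\le\frac{\langle(\partial_jU)^2\rangle}{2\omega_j^3}. \tag{7}$$
Pairing the second equation in (6) with $\Psi$ gives $\langle A_j^2\rangle=q_j-\langle\partial_j^2U\rangle/(4\nu_j)$.

Finally, inserting the definition of $A_j$ and integrating by parts,
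$$\omega_jq_j=-\frac1{2\omega_j}\int\partial_jU\,\Psi\,(\omega_ju_j\Psi+\partial_j\Psi)=-\frac12\langle u_j\partial_jU\rangle+\frac{\langle\partial_j^2U\rangle}{4\omega_j}.$$
Thus $\sum_j\omega_jq_j=-\frac12\langle\mathcal LU\rangle$, and (3) applies again.

For both models we have now shown
$$\langle A_j^\dagger A_j\rangle\le q_j,\qquad \langle A_j^2\rangle=q_j-\frac z4\frac{\langle\partial_j^2U\rangle}{\nu_j},\qquad \sum_j\omega_j^{2-z}q_j\le Cg\tau^p . \tag{8}$$

## 4 Entanglement entropy

Let $S^{(z)}(\Lambda)$ be the von Neumann entropy of the state obtained from $\Psi$ by tracing out $\phi_2$.

### 4.1 Comparison with the free state

Put
$$r=\frac14\log\frac{2-\lambda}{2+\lambda},\qquad \xi=\tanh^2r,\qquad \beta=-\log\xi,\qquad \kappa=-\frac\beta4\sinh2r=\frac{\beta\lambda}{4\sqrt{4-\lambda^2}} .$$
The free entropy per mode found in [6] is $s=-\log(1-\xi)+\beta\sinh^2r$.

Let $a_\alpha$ and $b_\alpha$ be the annihilation operators of frequency $w_\alpha\sqrt{1-\lambda^2/4}$ for $\phi_{1,\alpha}$ and $\phi_{2,\alpha}$. Substitution gives
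$$a=\cosh r\,c+\sinh r\,d^\dagger,\qquad b=\cosh r\,d+\sinh r\,c^\dagger,\qquad c,d=\frac{A_+\pm A_-}{\sqrt2}, \tag{9}$$
where the index $\alpha$ is suppressed. For any set $J$ of modes $\alpha$, the free reduced state of $\phi_1$ is therefore
$$\sigma_J=\bigotimes_{\alpha\in J}(1-\xi)\,\xi^{a_\alpha^\dagger a_\alpha}.$$

Let $\rho_J$ be the corresponding reduction of $\Psi$, and let $\mathcal D$ denote relative entropy. We use
$$S(\rho_J)=-\operatorname{Tr}\rho_J\log\sigma_J-\mathcal D(\rho_J\|\sigma_J),$$
together with
$$a^\dagger a-\sinh^2r=\cosh^2r\,c^\dagger c+\sinh^2r\,d^\dagger d+\tfrac12\sinh2r\,(cd+c^\dagger d^\dagger)$$
and $cd=\frac12(A_+^2-A_-^2)$. With (8) these give the exact formula
$$S(\rho_J)=|J|\,s+\frac{z\kappa g}{2}\int_MK_J(x)\,\langle\Box P_\Lambda\rangle\,dx+R_J . \tag{10}$$
Here $K_J=\sum_{\alpha\in J}\chi_\alpha^2/\nu_\alpha$ and
$$R_J=\sum_{\alpha\in J}\Big[\beta\langle\cosh^2r\,c_\alpha^\dagger c_\alpha+\sinh^2r\,d_\alpha^\dagger d_\alpha\rangle-2\kappa(q_{\alpha+}-q_{\alpha-})\Big]-\mathcal D(\rho_J\|\sigma_J). \tag{11}$$

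### 4.2 The relative entropy

We now bound $\mathcal D$ by the mean number of excitations above $\Omega$. Sharp inequalities of this kind are proved in [10, 11]. We give a direct proof of a weaker one, because the same proof yields the continuity statement needed later. Let $\eta(x)=x\log(e+1/x)$, which is increasing and concave.

**Lemma.** *For any state of the two fields on a finite set of modes,*
$$\mathcal D(\rho\|\sigma)\le C\,\eta(\langle\mathcal N\rangle),$$
*where $C$ depends only on $\lambda$. Moreover, let $\psi_\Lambda$ be unit vectors on growing sets of modes, extended by the free vacuum. If they converge in the norm $\|(1+\mathcal N)^{1/2}\psi\|$, then their relative entropies converge.*

*Proof.* We use Frenkel's formula [15], in the form of [16], which holds on separable Hilbert spaces by [17]:
$$\mathcal D(\rho\|\sigma)=\int_1^\infty\Big[\frac{E_\gamma(\rho\|\sigma)}\gamma+\frac{E_\gamma(\sigma\|\rho)}{\gamma^2}\Big]d\gamma,\qquad E_\gamma(\rho\|\sigma)=\sup_{0\le T\le1}\operatorname{Tr}T(\rho-\gamma\sigma). \tag{12}$$
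The operator $T$ acts on $\phi_1$ only. Write $y=\operatorname{Tr}\sigma T$.

First let $\psi_m$ be a vector with $\mathcal N\psi_m=m\psi_m$. It is a homogeneous polynomial in $c^\dagger,d^\dagger$ applied to $\Omega$, with a symmetric coefficient tensor of norm $\|\psi_m\|/\sqrt{m!}$. In this polynomial substitute
$$c^\dagger\to\frac b{\sinh r}=c^\dagger+\coth r\,d,\qquad d^\dagger\to\frac{b^\dagger}{\cosh r}=d^\dagger+\tanh r\,c,$$
and normal order with respect to $\Omega$. By Wick's theorem the result $Y$ is a polynomial in $b,b^\dagger$. It commutes with $T$, and $Y\Omega=\psi_m$.

For each $0\le l\le m$, the adjoint $Y^\dagger$ contains $\binom ml$ terms with $l$ creators and $m-l$ annihilators. Their kernels have Hilbert–Schmidt norm at most $|\coth r|^l\|\psi_m\|/\sqrt{m!}$. On the $m$-particle space such a term is bounded by its kernel norm times
$$\sqrt{m!/l!}\,\sqrt{(2l)!/l!}\le2^l\sqrt{m!}.$$
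Hence $\|Y^\dagger\psi_m\|\le\Gamma^m\|\psi_m\|^2$, where $\Gamma=1+2|\coth r|>3$. It follows that
$$\|T^{1/2}\psi_m\|^2=\langle Y^\dagger\psi_m,T\Omega\rangle\le\Gamma^m\|\psi_m\|^2\sqrt y. \tag{13}$$

Now let $\psi$ be a unit vector and put $\varepsilon^2=1-|\langle\Omega,\psi\rangle|^2\le\langle\mathcal N\rangle$. Split $\psi$ into its parts with $\mathcal N=0$, $1\le\mathcal N\le m$ and $\mathcal N>m$. By (13) and the Cauchy–Schwarz inequality,
$$\operatorname{Tr}\rho T\le3y+6\Gamma^m\varepsilon^2\sqrt y+3\Pr(\mathcal N>m).$$
For $\gamma\ge6$, subtract $\gamma y$, maximize over $y$, and take $m=\lfloor\log\gamma/(4\log\Gamma)\rfloor$. This gives
$$E_\gamma(\rho\|\sigma)\le3\Pr\Big(\mathcal N>\frac{\log\gamma}{4\log\Gamma}\Big)+\frac{18\,\varepsilon^2}{\sqrt\gamma}. \tag{14}$$
The range $\gamma\ge6$ of the first term in (12) therefore contributes at most $(12\log\Gamma+36)\langle\mathcal N\rangle$.

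For the rest, the trace distance between the pure states $\psi$ and $\Omega$ is $\varepsilon$. Also $\|T^{1/2}\psi\|\le\|T^{1/2}\Omega\|+\varepsilon$, and the same holds with $\psi$ and $\Omega$ exchanged. Consequently
$$E_\gamma(\rho\|\sigma),\ E_\gamma(\sigma\|\rho)\ \le\ \min\Big\{\varepsilon,\frac{\gamma\varepsilon^2}{\gamma-1}\Big\}.$$
Splitting at $\gamma=1+\varepsilon$ bounds the remaining integrals by $C\eta(\varepsilon^2)$. This proves the inequality for pure states. Convexity of $\mathcal D$ and concavity of $\eta$ extend it to mixed states.

Adding vacuum modes changes neither $\mathcal D$ nor $E_\gamma$, so two cutoffs can be compared within the larger one. The integrand of (12) changes by at most $2\|\psi-\psi'\|/\gamma$ when $\psi$ is replaced by $\psi'$. Along a sequence converging in the stated norm, $\mathcal N$ is uniformly integrable. By (14) and $E_\gamma\le1$, the tails of the integrals are then uniformly small. Hence the relative entropies form a Cauchy sequence. ∎

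Combining the lemma with (8) and (11) gives
$$|R_J|\le C\,\eta\Big(\sum_{\alpha\in J}(q_{\alpha+}+q_{\alpha-})\Big). \tag{15}$$

### 4.3 The volume term

Put $X=g\tau^p$. For $z=2$ we have $K_\Lambda\le\tau$. Taking all modes in (10), the bounds (3), (8) and (15) give $|S^{(2)}-Ns|\le C(1+X)$.

For $z=1$ we treat the low modes separately. Let $L\ge1$ and $J=\{\alpha:\omega_\alpha>L\}$. By (8), the sum in (15) is at most $CX/L$.

The complement $J^c$ contains at most $CL^n$ modes. By (8) and (9), each of them has $\langle a^\dagger a\rangle\le C(1+X)$. An oscillator of mean occupation $\bar n$ has entropy at most $1+\log(1+\bar n)$, so
$$S(\rho_{J^c})\le CL^n\log(2+X).$$
The Araki–Lieb inequality and subadditivity [18] give $|S^{(1)}-S(\rho_J)|\le S(\rho_{J^c})$. We apply (10) and (3) to $\rho_J$ and choose $L=(1+X)^{1/(n+1)}$. This proves the following.

**Theorem 1.** *For every admissible interaction and every $g>0$, with $X=g\tau^p$,*
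$$|S^{(2)}-Ns|\le C(1+X),$$
$$|S^{(1)}-Ns|\le C(1+X)^{\frac n{n+1}}\log(2+X)+Cg\tau^{p-1}\max K_\Lambda .$$
*In particular, at fixed $g$ we have $S^{(2)}/N\to s$ if $p(n-2)<n$, and $S^{(1)}/N\to s$ if $p(n-1)<n+1$.*

These are exactly the conditions for $u^{2p}$ to be super-renormalizable on $M$ and on $\mathbb R\times M$. The volume terms therefore agree for every $P(\phi)_2$ model ($n=1$) and for $\phi^4_3$ ($n=2$), at any coupling.

For quartic interactions the error is $O(\Lambda^{4/3}\log\Lambda)$ when $(n,z)=(2,1)$ and $O(\Lambda^2)$ when $(n,z)=(3,2)$.

### 4.4 The subleading terms

Let $n\le z$. Take $P_\Lambda={:}P{:}$, a fixed polynomial with positive leading part, Wick ordered with respect to $G_\Lambda(x,x)$.

We realize all cutoffs on the infinite product Gaussian measure defined by $\Omega^2$, with expectation $\mathbb E$ and norms $\|\cdot\|_q$. Put $f_\Lambda=\Psi/\Omega$. In this representation $A_j=\partial_j/\sqrt{2w_j}$.

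We first recall Nelson's estimates (see [19], and [20] for spectral cutoffs on manifolds). For $1\le\Lambda\le\Lambda'\le2\Lambda$, (1) gives
$$\|G_{\Lambda'}-G_\Lambda\|_{L^\infty}\le C,\qquad \|G_{\Lambda'}-G_\Lambda\|_{L^2}^2\le C/\Lambda .$$
By interpolation and dyadic summation, $\|G_{\Lambda'}-G_\Lambda\|_{L^q}\le C_q\Lambda^{-1/q}$ for all $\Lambda'\ge\Lambda$ and $2\le q<\infty$.

For a polynomial $F$ and a bounded function $h$, let $W_\Lambda=\int h\,{:}F(u){:}$. The second moment of $W_{\Lambda'}-W_\Lambda$ is a finite combination of integrals $\iint h(x)h(y)(G_{\Lambda'}^k-G_\Lambda^k)$. Hölder's inequality and hypercontractivity then give
$$\|W_{\Lambda'}-W_\Lambda\|_q\le Cq^{\deg F/2}\|h\|_\infty\Lambda^{-1/4}. \tag{16}$$
Together with $U\ge-Cg(\log\Lambda)^p$ for $\Lambda\ge2$, Nelson's argument yields $\sup_\Lambda\|e^{-U}\|_q<\infty$ for all finite $q$. This bound is uniform for $g$ in bounded sets.

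The $\ell^2$-valued polynomial $(A_jU)_j$ has second moment $\mathbb E[U\mathcal NU]\le2p\|U\|_2^2$, and likewise for differences between cutoffs. It therefore converges in every $L^q$. In particular, $Z:=\sum_j(A_jU)^2$ satisfies $\|Z\|_q\le C_qg^2$.

*Lifshitz dual.* Here $f_\Lambda=e^{-U/2}/(\mathbb Ee^{-U})^{1/2}$ and $A_jf_\Lambda=-\frac12(A_jU)f_\Lambda$. By the estimates above, $f_\Lambda$ converges in every $L^q$ at rate $\Lambda^{-1/4}$. It also converges in the norm of the lemma. Since $q_j=\|A_jf_\Lambda\|_2^2$, the remainder (11), taken over all modes, converges. Furthermore $\sum_jq_j=\frac14\langle Z\rangle$.

*Scalar field model, $n=1$.* The operator $H_0=\sum_j\omega_jA_j^\dagger A_j$ has compact resolvent and generates a hypercontractive semigroup. Under (16) and the bound on $e^{-U}$, the following facts are standard [19, 21].

- $H_0+U$ converges in the norm resolvent sense.
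- The limit has a simple isolated ground state, which is positive.
- For some $t>0$, the operators $e^{-t(H_0+U)}$ are bounded from $L^2$ to $L^4$, uniformly in $\Lambda$ and in bounded $g$.

The ground state energies $\mathcal E_\Lambda$ are bounded below by the last fact and above by $\mathbb EU$. Thus $f_\Lambda$ converges in $L^2$ and is bounded in $L^4$. It follows that $H_0f_\Lambda=(\mathcal E_\Lambda-U)f_\Lambda$ is bounded in $L^2$. Hence
$$\langle f_\Lambda-f_{\Lambda'},H_0(f_\Lambda-f_{\Lambda'})\rangle\to0 .$$
Because $\mathcal N\le CH_0$, the lemma applies.

The expectations $\langle W_\Lambda\rangle$ also converge, so each $q_j$ converges by (8). By (7), $\sum_{\omega_j>L}q_j\le\langle Z\rangle/L^2$, and $\langle Z\rangle$ is bounded. Therefore (11) converges in this case too.

*The middle term of (10).* For $n=1$, $K_\Lambda$ converges uniformly, so this term converges. For $n=2$, partial summation in (1) gives
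$$K_\Lambda(x)=\frac1{2\pi}\log\Lambda+k(x)+O(\Lambda^{-1}),$$
with $k$ bounded. The Lifshitz expectations converge at rate $\Lambda^{-1/4}$, so the limiting expectation may be used as the coefficient of $\log\Lambda$.

*Small coupling.* For $g\le1$ we have $\sum_jq_j\le C\langle Z\rangle\le Cg^2$ in both models. By (15), $|R|\le C\eta(g^2)$. Since $f_\Lambda\ge0$, we also have $\|f_\Lambda-1\|_2^2\le2\langle\mathcal N\rangle\le Cg^2$. With the $L^4$ bound this gives $\langle W_\Lambda\rangle=\mathbb EW_\Lambda+O(g)$. Finally, $\mathbb E\,{:}\Box P{:}=\Box P(0)$.

We have proved the following.

**Theorem 2.** *Let the interaction be Wick ordered, and let $g>0$ be arbitrary.*

*(a) For $n=1$ the limits $\delta_z=\lim_{\Lambda\to\infty}(S^{(z)}-Ns)$ exist and are finite. As $g\to0$,*
$$\delta_z=\frac{z\kappa g}2\,\Box P(0)\operatorname{Tr}(D^M)^{-1}+O\big(g^2\log(1/g)\big).$$

*(b) For $n=2$ there is a finite constant $\delta$ such that*
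$$S^{(2)}=Ns+\frac{\kappa g}{2\pi}\Big\langle\int_M{:}\Box P(u){:}\Big\rangle_{\!\infty}\log\Lambda+\delta+o(1),$$
*where $\langle\cdot\rangle_\infty$ is the expectation in the interacting $P(\phi)_2$ measure on $M$.*

If $\Box P(0)\neq0$, then $\delta_2/\delta_1\to2$ as $g\to0$. The exact equality of [6] is thus lost at arbitrarily weak coupling.

### 4.5 Three and more dimensions

Let $n\ge3$, and let $P$ be a convex homogeneous quartic polynomial, positive for $u\neq0$. In both models we take
$$U=g\Lambda^{3-n}\int_MP(u(x))\,dx,\qquad 0<g\le1. \tag{17}$$
For $n=3$ this is the ordinary bare quartic interaction. Theorem 1, applied with coupling $g\Lambda^{3-n}$, gives $S^{(2)}=Ns+O(\Lambda^{n-1})$. We now compute $S^{(1)}$, for which $\tau\le C\Lambda^{n-1}$.

In the Gaussian representation $e^{-tH_0}$ is the Mehler semigroup, which preserves log-concavity by Prékopa's theorem. Multiplication by $e^{-tU}$ preserves it as well. By the Trotter formula, $\Psi/\Omega$ is log-concave, and it is even.

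The Brascamp–Lieb moment inequality [22, Theorem 5.1] then says that every absolute moment of order at least one of a linear function of $u$ is bounded by its value in $\Omega$. In particular
$$\langle|u(x)|^2\rangle\le C\tau,\qquad \langle|u(x)|^6\rangle\le C\tau^3,\qquad \Theta:=\Big(\frac{\delta_{ij}}{2\omega_j}-\langle u_iu_j\rangle\Big)_{ij}\ge0 .$$
The first bound gives $\langle\partial_j^2U\rangle\le Cg\Lambda^2$. The second, with Bessel's inequality, gives
$$\sum_j\langle(\partial_jU)^2\rangle\le Cg^2\Lambda^{n+3}.$$
The diagonal entries of $\Theta$ are $\Theta_{jj}=-(\langle A_j^\dagger A_j\rangle+\langle A_j^2\rangle)/\omega_j$, so $\langle A_j^2\rangle\le0$. From (8) we conclude
$$q_j\le\frac{Cg\Lambda^2}{\nu_j},\qquad \Theta_{jj}\le\min\Big\{\frac1{2\omega_j},\frac{Cg\Lambda^2}{\omega_j^3}\Big\}\le\frac{C\sqrt g\,\Lambda}{\nu_j}. \tag{18}$$

We use (18) for $\omega_j\le L$ and (7) for $\omega_j>L$. With $L=g^{1/4}\Lambda\ge1$,
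$$\sum_jq_j\le Cg\Lambda^2L^{n-2}+Cg^2\Lambda^{n+3}L^{-3}\le Cg^{5/4}\Lambda^n .$$
By (15), $|R|\le C(1+g^{5/4}\Lambda^n)$.

It remains to evaluate the middle term of (10). The $2\times2$ matrix $G_\Lambda(x,x)\mathbb 1-\langle u(x)u(x)^T\rangle$ is positive semidefinite. Its trace integrates to $\operatorname{tr}\Theta$, which is at most $C\sqrt g\,\Lambda^{n-1}$ by (18). Since $\Box P$ is a quadratic form,
$$\int K_\Lambda\langle\Box P\rangle=\frac{p_4}2\int K_\Lambda(x)G_\Lambda(x,x)\,dx+O(\sqrt g\,\Lambda^{2n-3}),\qquad p_4=\frac{\partial^4P}{\partial u_+^4}-\frac{\partial^4P}{\partial u_-^4}.$$
By (1), uniformly in $x$,
$$K_\Lambda(x)\sim\frac{nv_n}{n-2}\Lambda^{n-2},\qquad G_\Lambda(x,x)\sim\frac{nv_n}{2(n-1)}\Lambda^{n-1}.$$
Inserting these in (10), with coupling $g\Lambda^{3-n}$, proves the following.

**Theorem 3.** *For $n\ge3$ and the interaction (17), $S^{(2)}/N\to s$, whereas*
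$$\limsup_{\Lambda\to\infty}\Big|\frac{S^{(1)}}N-s-a_ng\Big|\le Cg^{5/4},\qquad a_n=\frac{\kappa\,p_4\,n^2v_n}{8(n-1)(n-2)},$$
*with $C$ independent of $g$. If $p_4\ne0$, the volume terms differ for all sufficiently small $g>0$.*

For example, $P=\phi_1^4+\phi_2^4$ has $p_4=-384\lambda/(4-\lambda^2)^2$. In $3+1$ dimensions this gives
$$a_3=-\frac{9\beta\lambda^2}{\pi^2(4-\lambda^2)^{5/2}}<0 .$$
So the restriction to $n\le2$ for quartic interactions in the scalar field model cannot be removed from Theorem 1.

### 4.6 Heat kernel regularization

For interactions that depend on $\Lambda$ only through the set of retained modes, define
$$S^{(z)}_{reg}(t)=t\int_0^\infty e^{-t\nu}S^{(z)}(\sqrt\nu)\,d\nu .$$
For free fields this equals $s\operatorname{Tr}e^{-t\triangle^M}$, the regularized entropy of [6]. Integrating the estimates above gives, as $t\searrow0$,
$$S^{(z)}_{reg}(t)=s\,(4\pi t)^{-n/2}V_M\,(1+o(1))$$
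throughout the super-renormalizable range of Theorem 1.

In the setting of Theorem 2(a), $S^{(z)}_{reg}(t)-s\operatorname{Tr}e^{-t\triangle^M}\to\delta_z$. In that of Theorem 2(b), the same difference is
$$\frac{\kappa g}{4\pi}\Big\langle\int_M{:}\Box P{:}\Big\rangle_{\!\infty}\log\frac1t+\text{const}+o(1).$$
This logarithm has no counterpart in the Seeley expansion of the free model.

The agreement between the scalar field model and its Lifshitz dual therefore persists for the volume term under all admissible super-renormalizable interactions. It fails in general for the finite part, and in $3+1$ dimensions it can fail for the volume term itself.

## 5 Outlook

We do not expect the error $O(\Lambda^{4/3}\log\Lambda)$ for renormalized $\phi^4_3$ to be optimal. Improving it by the present method requires finer bounds on the $q_j$.

The first-order term in Theorem 3 comes from the mass of the order of the cutoff that the bare interaction generates. We have not treated the case in which this mass is tuned away. Rényi entropies also remain open, since (10) has no direct analogue for them.
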